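# The universal Khovanov link homology theory from four identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naot proved that Bar-Natan's geometric complex of a link is equivalent, over $\mathbb Z$, to a complex of free $\mathbb Z[H]$–modules, and that this complex determines every link homology theory obtained from the geometric one. We give a shorter proof. Cobordisms with a marked component can be multiplied by joining their marked components. For this product, four identities between surfaces define a homomorphism of Frobenius algebras from $\mathbb Z[H,X]/(X^2-HX)$ to the circle, and such a homomorphism is automatically invertible. No classification of surfaces modulo the local relations is needed. It follows as a corollary, as do the delooping formulas.

## 1 Introduction

Khovanov's homology [Kh1] is computed from the cube of smoothings of a link diagram $D$. Bar-Natan [BN] showed that the cube gives a link invariant before any algebra is applied to it. His *geometric complex* $[\![D]\!]$ lives in the category $\mathrm{Mat}(\mathcal{C}ob_{/l})$. The objects are formal direct sums of unions of circles, and the morphisms are matrices of linear combinations of cobordisms, subject to three relations.

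- **S.** A cobordism with a sphere component is zero.
- **T.** A torus component may be replaced by the factor $2$.
- **4TU.** Choose four disjoint discs in the interior of a cobordism $\Sigma$, and let $\Sigma_{ij}$ be the result of replacing discs $i$ and $j$ by a tube. Then $\Sigma_{12}+\Sigma_{34}=\Sigma_{13}+\Sigma_{24}$.

Naot [N] determined how much information this complex holds. Once a point of $D$ is marked, $[\![D]\!]$ is isomorphic to a complex of copies of the marked circle, whose differentials are matrices of polynomials in a handle operator $H$. These are the matrices of the co-reduced complex of the TQFT with $X^2=HX$, which is therefore universal.

His argument consists of three computations. He finds a basis for the surfaces modulo the relations, which takes repeated neck cutting and a proof of independence. He checks that two *delooping* matrices are mutually inverse. He then conjugates each kind of saddle by these matrices. Later treatments also describe the morphism groups and deloop. Kotelskiy, Watson and Zibrowius [KWZ] use a different basis, and Iltgen, Lewark and Marino [ILM, Section 2 and the appendix] give a detailed account for tangles with two ends. This suggests a question:

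*Can the complex be identified without first finding out what the morphisms of $\mathcal{C}ob_{/l}$ are?*

It can. We put a tensor product on the category in which the marked complex lives, so that an unmarked circle becomes a Frobenius algebra there. We then check the four formulas that define the Frobenius algebra with $X^2=HX$. One is the S relation, one is a single 4TU relation, and the other two are homeomorphisms. The rest is formal.

The operator $H$, and the idea of using a tube to the marked component as $X$, are Naot's. The instance of 4TU that we use is the three-site relation of [BN] and [N]. The invertibility of homomorphisms of Frobenius algebras is classical; see [Ko] and [DP]. What we add is the observation that, for the right tensor product, this last fact replaces the three computations.

Section 2 contains the formal lemma. Section 3 applies it when $2$ is invertible, and Section 4, which is independent of Section 3, applies it over $\mathbb Z$. Section 5 deduces universality. Together these give Theorems 1–4 of [N]. Section 6 recovers the classification of surfaces and adds some comments.

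## 2 Recognizing a Frobenius algebra of rank two

### 2.1 Notation

Cobordisms are abstract oriented surfaces, up to homeomorphism fixing the boundary. The abstract setting is one of the two offered in [N, Section 2.1]. Smoothings are oriented by a checkerboard colouring of the diagram.

We take for granted only the basic facts on two-dimensional TQFTs [A, Ko]:

- The circle is a commutative Frobenius algebra. Its unit $\mathbf 1$ and counit $\epsilon$ are the cup and the cap, and its product $m$ and coproduct $\Delta$ are the pairs of pants.
- These four cobordisms and the permutations generate all cobordisms under composition and disjoint union.
- A commutative Frobenius algebra over a ring defines a TQFT.

In any Frobenius algebra, the pairing $\beta=\epsilon m$ and the copairing $\gamma=\Delta(\mathbf 1)$ satisfy

$$\Delta=(m\otimes\mathrm{id})(\mathrm{id}\otimes\gamma),\qquad(\beta\otimes\mathrm{id})(\mathrm{id}\otimes\gamma)=\mathrm{id}.\tag{1}$$

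Let $K$ be a commutative ring and $h,t\in K$. As in [Kh2], $A_{h,t}$ is the Frobenius algebra over $K$ with basis $\mathbf 1,X$ and

$$\epsilon(\mathbf 1)=0,\qquad\epsilon(X)=1,\qquad X^2=hX+t\mathbf 1,\qquad\Delta(\mathbf 1)=X\otimes\mathbf 1+\mathbf 1\otimes X-h\,\mathbf 1\otimes\mathbf 1.\tag{2}$$

Khovanov observed that its TQFT respects the three relations. The sphere gives $\epsilon(\mathbf 1)=0$ and the torus gives $\epsilon(2X-h\mathbf 1)=2$. The surface $\Sigma_{ij}$ is evaluated by removing the four discs and inserting $X_i+X_j-h\in A_{h,t}^{\otimes4}$, where $X_i$ is $X$ in the $i$th factor. So both sides of 4TU insert $X_1+X_2+X_3+X_4-2h$.

Now let $\mathcal C$ be an additive symmetric monoidal category with unit object $I$, and fix a ring homomorphism $K\to\operatorname{End}(I)$. An *element* of an object $V$ is a morphism $I\to V$. Let $\mathrm{Free}(K)$ be the category of free $K$–modules with a finite basis. For such a module $M$, let $\underline M$ be the direct sum of copies of $I$ indexed by the basis. For a linear map $f$, let $\underline f$ be its matrix, read in $\mathcal C$. This is a symmetric monoidal functor $\mathrm{Free}(K)\to\mathcal C$.

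### 2.2 The recognition lemma

**Lemma 2.1.** *Let $V$ be a commutative Frobenius algebra in $\mathcal C$, with an element $X$ satisfying the four identities (2). Then*
$$\theta=(\mathbf 1,X)\colon\ \underline{A_{h,t}}=I\oplus I\longrightarrow V$$
*is an isomorphism of Frobenius algebras.*

*Proof.* Write $U=\underline{A_{h,t}}$. The map $\theta$ preserves the unit by definition. By the first three identities it preserves the counit and the product, so $\beta_V(\theta\otimes\theta)=\beta_U$. The fourth identity says that $(\theta\otimes\theta)\gamma_U=\gamma_V$. By (1), $\theta$ also preserves $\Delta$.

Following the classical argument, let $\theta'\colon V\to U$ be the transpose of $\theta$:
$$\theta'=(\beta_V\otimes\mathrm{id}_U)(\mathrm{id}_V\otimes\theta\otimes\mathrm{id}_U)(\mathrm{id}_V\otimes\gamma_U).$$
Then (1) gives
$$\theta\theta'=(\beta_V\otimes\mathrm{id})(\mathrm{id}\otimes\gamma_V)=\mathrm{id}_V,\qquad\theta'\theta=(\beta_U\otimes\mathrm{id})(\mathrm{id}\otimes\gamma_U)=\mathrm{id}_U.\qquad\square$$

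## 3 The geometric complex and its algebraic structure when 2 is invertible

In this section the ground ring is any commutative ring $R$ containing $\frac12$. Take $\mathcal C=\mathrm{Mat}(\mathcal{C}ob_{/l})$ with disjoint union, so that $I=\emptyset$. Take $K=R[t]$, and send $t$ to one eighth of the closed surface of genus three. This is a quarter of Naot's 2–handle operator. Let $\mathcal F_t$ be the TQFT of $A_{0,t}$.

**Theorem 1** (Naot). *The functor $\mathcal F_t\colon\mathrm{Mat}(\mathcal{C}ob_{/l})\to\mathrm{Free}(R[t])$ is an equivalence, with inverse $M\mapsto\underline M$. In particular $[\![D]\!]\cong\underline{\mathcal F_t[\![D]\!]}$.*

*Proof.* Let $X$ be half the punctured torus, so that $t=\epsilon(X^3)$. The relations S and T give $\epsilon(\mathbf 1)=0$ and $\epsilon(X)=1$. Apply 4TU to two cups, with discs $1,2$ on the first and $3,4$ on the second. After division by $2$ it reads $X\otimes\mathbf 1+\mathbf 1\otimes X=\Delta(\mathbf 1)$. By (1), every element $v$ of the circle therefore satisfies
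$$v=\epsilon(vX)\,\mathbf 1+\epsilon(v)\,X.$$
Taking $v=X$ gives $\epsilon(X^2)\mathbf 1=0$, and hence $\epsilon(X^2)X=0$. Taking $v=X^2$ then gives $X^2=t\mathbf 1$.

So Lemma 2.1 applies. The isomorphisms $\theta^{\otimes n}$ commute with the generating cobordisms, and thus form a natural isomorphism from $\underline{\mathcal F_t(-)}$ to the identity. Conversely, $\mathcal F_t$ evaluates the closed surface of genus three as $\epsilon((2X)^3)=8t$, so $\mathcal F_t(\underline f)=f$ for every matrix $f$. $\square$

## 4 The geometric complex and its algebraic structure over $\mathbb Z$

Over $\mathbb Z$ the punctured torus cannot be halved. We obtain an element $X$ by changing the unit object.

### 4.1 Pointed cobordisms and the co-reduced theory

Let $O_n$ consist of one *special* circle and $n$ *ordinary* circles. A cobordism $O_n\to O_k$ is *pointed* if its two special circles lie on the same component, called the special component. Let $\mathcal P$ be the subcategory of $\mathrm{Mat}(\mathcal{C}ob_{/l})$ whose objects are sums of the $O_n$ and whose morphisms are matrices of linear combinations of pointed cobordisms. Marking a point of $D$ away from the crossings makes $[\![D]\!]$ a complex in $\mathcal P$.

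Put $I=O_0$, and let $H\in\operatorname{End}(I)$ be the cylinder with one handle. This defines the functor $M\mapsto\underline M$ from $\mathrm{Free}(\mathbb Z[H])$ to $\mathcal P$.

In a pointed cobordism $\Sigma\colon O_n\to O_k$, join the two special circles by an arc. A neighbourhood of the circles and the arc is a pair of pants. Its complement is a cobordism $W$ from $n+1$ ordinary circles to $k$, and

$$\Sigma=(\mathrm{id}_I\sqcup W)\circ(\Delta\sqcup\mathrm{id}).\tag{3}$$

Let $\mathcal F_H$ be the TQFT of $A=A_{H,0}$ over $\mathbb Z[H]$. The *co-reduced* theory $\mathcal F_H^{co}$ assigns to $O_n$ the image of multiplication by $X$ at the special circle. This image is $X\otimes A^{\otimes n}$, and we identify it with $A^{\otimes n}$. Since $\Delta(X)=X\otimes X$ in $A$, formula (3) shows that pointed cobordisms preserve these submodules and act on them by

$$\mathcal F_H^{co}(\Sigma)(v)=\mathcal F_H(W)(X\otimes v).\tag{4}$$

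Being a restriction of $\mathcal F_H$, the functor $\mathcal F_H^{co}$ respects the relations.

### 4.2 The reduction theorem

**Theorem 2** (Naot). *The functor $\mathcal F_H^{co}\colon\mathcal P\to\mathrm{Free}(\mathbb Z[H])$ is an equivalence, with inverse $M\mapsto\underline M$. For every marked link diagram there is a degree-preserving isomorphism of complexes*
$$[\![D]\!]\ \cong\ \underline{\mathcal F_H^{co}[\![D]\!]}.$$

We derive this from Proposition 4.2, which concerns the following product.

**Definition 4.1.** Set $O_n\otimes O_k=O_{n+k}$. For pointed cobordisms $f$ and $g$, define $f\otimes g$ by first applying $f$ to the special circle and the first group of ordinary circles, and then applying $g$ to the special circle and the second group. Extend this bilinearly, and to matrices.

The product is built from compositions and disjoint unions, so it respects the relations. Applying $g$ before $f$ gives the same cobordism. Indeed, in either order the two special components are glued along one circle, so that their genera add, and all other components are unchanged. This gives the interchange law, and the naturality of exchanging the two groups of circles. Associativity and the unit laws are immediate. Hence $\mathcal P$ is a symmetric monoidal category with unit $I$.

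The functor $W\mapsto\mathrm{id}_I\sqcup W$ takes disjoint union to $\otimes$ and preserves permutations. So $V=O_1$ is a commutative Frobenius algebra in $\mathcal P$, whose structure maps act on the ordinary circles. For example, $\mathbf 1\colon I\to V$ is the special cylinder together with a cup.

**Proposition 4.2.** *Let $X\colon I\to V$ be the pair of pants that splits an ordinary circle off the special one. Then*
$$\epsilon(\mathbf 1)=0,\qquad\epsilon(X)=\mathrm{id}_I,\qquad X^2=HX,\qquad\Delta(\mathbf 1)+H\,\mathbf 1\otimes\mathbf 1=X\otimes\mathbf 1+\mathbf 1\otimes X.$$

*Proof of Proposition 4.2.*

1. The cobordism $\epsilon(\mathbf 1)$ has a sphere component.
2. The cobordism $\epsilon(X)$ is a pair of pants with one leg capped, that is, the special cylinder.
3. Both $X^2=m(X\otimes X)$ and $HX$ are connected surfaces of genus one with the same three boundary circles.
4. Apply 4TU to the special cylinder together with two cups. Put disc $1$ on the first cup, disc $2$ on the second, and discs $3,4$ on the cylinder. Then $\Sigma_{12}=\Delta(\mathbf 1)$, $\Sigma_{34}=H\,\mathbf 1\otimes\mathbf 1$, $\Sigma_{13}=X\otimes\mathbf 1$ and $\Sigma_{24}=\mathbf 1\otimes X$. $\square$

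*Proof of Theorem 2.* These are the identities (2) with $h=H$ and $t=0$. By Lemma 2.1, $\theta\colon\underline A\to V$ is an isomorphism of Frobenius algebras. Its tensor powers therefore intertwine $\underline{\mathcal F_H(W)}$ with $\mathrm{id}_I\sqcup W$ for the generating cobordisms $W$, and hence for all $W$. For a pointed cobordism $\Sigma\colon O_n\to O_k$, formulas (3) and (4) now give
$$\Sigma\circ\theta^{\otimes n}=(\mathrm{id}_I\sqcup W)\circ\theta^{\otimes(n+1)}\circ\underline{(v\mapsto X\otimes v)}=\theta^{\otimes k}\circ\underline{\mathcal F_H^{co}(\Sigma)}.$$
So the maps $\theta^{\otimes n}$ form a natural isomorphism from $\underline{\mathcal F_H^{co}(-)}$ to the identity of $\mathcal P$.

Conversely, the cylinder with a handle sends $X\in A$ to $m\Delta(X)=X^2=HX$. Thus $\mathcal F_H^{co}(\underline f)=f$ for every matrix $f$, and the two functors are inverse equivalences.

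The natural isomorphism, applied to $[\![D]\!]$, is the required isomorphism of complexes. The degree of a cobordism is its Euler characteristic, which is additive under $\otimes$. The surfaces $\mathbf 1,X,H$ have degrees $1,-1,-2$, which are the degrees of the same symbols in $A$. So the isomorphism preserves degrees. $\square$

**Remark 4.3.** Since the differential is homogeneous, its entries are integer multiples of powers of $H$. Formula (4) contains all the tables of [N, Section 5.2]. Saddles between ordinary circles act by the product and coproduct of $A$. Splitting a circle off the special one inserts $X$. Merging a circle into the special one is $v\mapsto\epsilon(Xv)$, which sends $\mathbf 1$ to $1$ and $X$ to $H$.

## 5 Link homology theories obtained from the complex

Suppose that $K$ acts on an object $N$ of an additive category. For $M$ in $\mathrm{Free}(K)$, write $M\otimes_KN$ for the sum of copies of $N$ indexed by the basis of $M$. Matrices over $K$ act on these sums through the action on $N$.

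**Theorem 3** (Naot). *Let $\mathcal G$ be an additive functor from $\mathrm{Mat}(\mathcal{C}ob_{/l})$ to an additive category. It need not be a TQFT.*

*(a) Over $\mathbb Z$, the restriction of $\mathcal G$ to $\mathcal P$ factors through $\mathcal F_H^{co}$ up to natural isomorphism. For every marked link diagram,*
$$\mathcal G[\![D]\!]\ \cong\ \mathcal F_H^{co}[\![D]\!]\otimes_{\mathbb Z[H]}\mathcal G(I),$$
*where $H$ acts as $\mathcal G(H)$. The same holds if $\mathcal G$ is defined only on $\mathcal P$.*

*(b) Over a ring $R$ containing $\frac12$, the functor $\mathcal G$ factors in the same way through $\mathcal F_t$, and*
$$\mathcal G[\![D]\!]\ \cong\ \mathcal F_t[\![D]\!]\otimes_{R[t]}\mathcal G(\emptyset).$$

*Proof.* By additivity, $\mathcal G(\underline M)\cong M\otimes_K\mathcal G(I)$ naturally in $M$. Apply $\mathcal G$ to the natural isomorphism of Theorem 2 for (a), and to that of Theorem 1 for (b). $\square$

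**Example.** Let $\mathcal G$ be the TQFT of $A_{h,t}$ over $\mathbb Z[h,t]$. A handle acts as multiplication by $m\Delta(\mathbf 1)=2X-h$. Khovanov's two-variable complex is therefore obtained from the co-reduced complex by the substitution
$$H\mapsto\begin{pmatrix}-h&2t\\2&h\end{pmatrix}.$$
This is the promotion of [N, Section 6.6]; compare [ILM, Theorem 1.4]. Setting $h=t=0$ gives the standard Khovanov complex.

## 6 Further discussion

### 6.1 Comments on the classification of surfaces

The classification on which [N] rests, Proposition 4.4 there, is now a consequence.

**Corollary 6.1.** *Modulo the relations over $\mathbb Z$, the surfaces with boundary $O_n$ span a free $\mathbb Z[H]$–module of rank $2^n$, where $H$ adds a handle to the component containing the special circle. A basis consists of the surfaces in which that component has genus zero and every other component is a disc.*

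*Proof.* Gluing a pair of pants to the special circle turns a surface with boundary $O_n$ into a pointed cobordism $I\to O_n$. Capping the incoming circle is the inverse operation, and both operations respect the relations. So the module is $\operatorname{Hom}_{\mathcal P}(I,O_n)$. By Theorem 2, $\theta^{\otimes n}$ identifies it with $A^{\otimes n}$. The tensor products of $\mathbf 1$ and $X$ are the surfaces described. $\square$

In the same way, Theorem 1 gives the basis of discs and punctured tori of [N, Proposition 2.3].

### 6.2 Comments on delooping

Over $\mathbb Z$, the inverse supplied by Lemma 2.1 is
$$\theta'(v)=\bigl(\epsilon(Xv)-H\epsilon(v)\bigr)\,\mathbf 1+\epsilon(v)\,X.$$
Thus $\theta$ and $\theta'$ are the delooping maps of [N, Section 5.1], and our isomorphism of complexes is the same as Naot's. The correction term $-H\epsilon(v)$ did not have to be found: it appears because $\theta'$ is the transpose of $\theta$.

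### 6.3 Comments on the marked point and on embedded surfaces

All statements over $\mathbb Z$ refer to a fixed marked point, which may lie on any component of the link. Cutting the link there turns the special circle into an arc, and Definition 4.1 becomes the operation of placing two tangles end to end.

We have worked with abstract surfaces throughout, as Naot's proofs do. Their comparison with embedded surfaces is a separate topological matter, treated in [N, Section 7.5]. It is neither used nor reproved here.
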